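\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\area}{area}

\title{Treetopes and their Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Treetopes are the higher-dimensional analogues of the polyhedra whose graphs are Halin graphs. Eppstein characterized the graphs of $4$-treetopes and showed how to recognize them in polynomial time. He asked whether these polytopes can be realized with integer coordinates, whether polynomially many bits suffice, and whether such a realization can be found in polynomial time. We answer all three questions affirmatively. We first construct a real realization that is at most exponentially close to being degenerate. We then round it, preserving all incidences exactly, by dismantling its incidence graph in logarithmically many rounds.
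\end{abstract}

\section{Introduction}

Steinitz's theorem has an efficient constructive form: from a $3$-connected planar graph one can compute, in polynomial time, a convex polyhedron with that graph and with integer coordinates~\cite{OS,RG,RRS}. This fails in dimension four. Some $4$-polytopes have no rational realization, and others need integer coordinates with exponentially many bits~\cite{RG,RZ}. Positive results must therefore concern special classes, such as the stacked polytopes, which Demaine and Schulz~\cite{DS} embedded in grids of polynomial size in every fixed dimension.

Eppstein~\cite{E} introduced another such class, the treetopes. His main result characterizes the graphs of $4$-treetopes and recognizes them in polynomial time. The characterization is proved by gluing $3$-polytopes together in the pattern of a tree, using the theorem of Barnette and Gr\"unbaum~\cite{BG} to give each new polytope a face of the required shape. Each step can multiply the length of the coordinates, and the tree can have linear depth. Eppstein left open whether $4$-treetopes have integer realizations, whether polynomially many bits per coordinate suffice, and whether a realization can be constructed in polynomial time. We know of no later work on these questions.

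In this paper we settle all three, strengthening polynomial-time recognition to polynomial-time realization. \emph{Given the graph of a $4$-treetope, a deterministic polynomial-time algorithm finds a $4$-treetope with that graph and with integer coordinates} (Theorem~\ref{thm:main}). Time is measured in bit operations. The dimension cannot be raised, because the pyramid over a nonrational $4$-polytope is a nonrational $5$-treetope.

We separate the geometric difficulty from the arithmetic one. For the first we use Tutte embeddings and Maxwell liftings, as in~\cite{OS,RG,RRS}, together with heavy paths~\cite{ST}, which Demaine and Schulz also used. For the second we start from Steinitz's idea of placing the vertices and faces of a polyhedron one at a time, each subject to at most three incidences~\cite{SR}; see~\cite{RSZ} for extensions. Used directly, this idea can double the length of the coordinates at every step. We instead remove many vertices and faces in each of logarithmically many rounds, as Das and Goodrich~\cite{DG} did for simplicial polyhedra and as is done in parallel tree contraction~\cite{MR}. Most of the work lies in finding a set of moves of which sufficiently many are always available.

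Section~\ref{sec:dissections} reduces the problem to one about trees of $3$-polytopes. Section~\ref{sec:real} constructs real realizations of these trees, and Section~\ref{sec:general} puts them into general position. Section~\ref{sec:dismantling} describes the dismantling process, and Section~\ref{sec:realization} reverses it to obtain integer coordinates.

\section{Dissections}
\label{sec:dissections}

\subsection{Definitions}

\begin{definition}[\cite{E}]
A \emph{treetope} is a polytope with a facet, its \emph{base}, that contains at least two vertices of every face of dimension at least two. For example, a $4$-pyramid is a treetope whose base graph is \emph{polyhedral} (planar and $3$-connected).

An \emph{expansion} is specified by a base vertex $v$, a polyhedral graph $H$ with a vertex $v'$, and a bijection, preserving cyclic order, between the base edges at $v$ and the edges at $v'$. It replaces $v$ in the base by $H-v'$, reconnecting these edges according to the bijection. It also adds a non-base vertex adjacent to all of $H-v'$ and to the non-base neighbor of~$v$.
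\end{definition}

\begin{theorem}[Eppstein~\cite{E}]
\label{thm:E}
The graphs of $4$-treetopes, with their bases, are exactly those obtained from graphs of $4$-pyramids by expansions. They can be recognized in polynomial time. The graph and base determine the face lattice.
\end{theorem}

The recognition algorithm contracts the vertex sets created by the expansions. A sequence of expansions can be recovered from it by trying each vertex of the final pyramid as the apex and undoing the contractions. We work with the dual form of this sequence.

\begin{definition}
Replace the initial base and each graph $H$ by the dual combinatorial $3$-polytope, called a \emph{piece}. An expansion identifies a face of a new piece with a previously unused face of an older piece. We call the identified face a \emph{wall} and the whole complex a \emph{dissection}.
\end{definition}

The pieces and walls form a tree, which we root at a leaf. The pieces containing any given vertex form a subtree. The vertices of the treetope correspond to the pieces and to the faces that are not walls. Its edges join two pieces sharing a wall, a piece and one of its non-wall faces, or two non-wall faces sharing an edge. We let $n$ be the total number of edges of the pieces; this is polynomial in the size of the input.

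\begin{definition}
The \emph{nodes} of a dissection are its vertices and its two-dimensional faces, including the walls. A vertex and a face are \emph{adjacent} if they are incident. A \emph{placement} of a set of nodes gives each a nonzero vector in $\mathbb R^4$, regarded as a projective point or plane, so that adjacent nodes are orthogonal.

A placement \emph{realizes} a piece if every nonadjacent vertex and face of the piece have positive inner product. The smallest of these products, after scaling to unit vectors, is the \emph{quality}. A placement of all nodes \emph{realizes the dissection} if it realizes every piece, the vector of a wall being used as $F$ in the child and as $-F$ in the parent. The union of the pieces need not be convex.
\end{definition}

We call a positive quantity \emph{moderate} if it and its reciprocal are at most $2^{n^{O(1)}}$. A real realization is \emph{computable} if it can be approximated to $B$ bits in time polynomial in $n$ and~$B$.

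\begin{observation}
\label{obs:triples}
In a piece of quality $q$, any three vertices of a face, any three edge lines of a face, and any three faces at a vertex are independent. As unit vectors in the relevant three-dimensional space, they have determinant at least $(q/n)^{O(1)}$ in absolute value.
\end{observation}

\begin{proof}
In each case the vectors are generators of a three-dimensional cone. Cut the cone by the plane on which the sum of its unit facet functionals equals one. The resulting polygon has vertices of norm between $1/n$ and $1/q$. Three consecutive generators have determinant at least $q^3$, because their products with three suitable facet functionals form a triangular matrix. The smallest triangle on the vertices of a convex polygon is formed by three consecutive vertices.
\end{proof}

\subsection{Lifting to four dimensions}

\begin{lemma}
\label{lem:lift}
From an integer realization of a dissection one can compute, in time polynomial in its bit length, an integer realization of the corresponding $4$-treetope.
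\end{lemma}

\begin{proof}
For a wall $F$, let $z_F$ be the sum of its vertices and put $T_F(x)=x+N\langle F,x\rangle z_F$. Apply to each piece the product $T_{F_1}\cdots T_{F_j}$ over the walls on its path from the root, transforming faces by the inverse transpose. Since $T_F$ fixes the plane of $F$ pointwise, the result is still a realization.

We claim that for large $N$, every face $f$ of every piece is positive on all vertices that are neither on $f$ nor separated from the piece by $f$ in the tree. We prove this for the subtree at each piece $Y$, in the coordinates of $Y$, starting from the leaves. At the same time we show that, as $N\to\infty$, each vertex off the parent wall of $Y$ tends in direction to a point of $Y$ off that wall. Likewise, each face of a piece, other than that piece's parent wall, tends to a face of $Y$ other than the parent wall of~$Y$.

Let $F$ be the wall between $Y$ and a child. By the limit statements for the child, $T_F$ sends the vertices of its subtree that are off $F$ towards $z_F$, and the faces just described towards $-F$. This gives the limit statements for $Y$. Each required inequality either lies within $Y$, or lies within the subtree of one child, or holds strictly in the limit. This proves the claim. The inequalities are polynomials in $N$ of degree $O(n)$ with coefficients of polynomial length, so they hold for an $N$ of polynomial length.

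The pieces now subdivide a convex cone $Q$ whose facets are the non-wall faces. They are the domains of linearity of $\varphi(x)=\sum_F|\langle F,x\rangle|$ on $Q$. The cone $\{(x,t):x\in Q,\ t\ge\varphi(x)\}$ has a vertical facet for each non-wall face and a lower facet for each piece. Their adjacencies are those of the treetope graph, and each face of dimension one or two of this cone lies in at least two vertical facets. A cross-section of the dual cone is therefore the required treetope. We take a rational cross-section and clear denominators.
\end{proof}

\section{Real realizations}
\label{sec:real}

In this section we work with the polars of the pieces, so that walls become vertex figures. Polarity exchanges vertex and face vectors and does not affect quality.

\subsection{Tutte embeddings}

We use Tutte's theorem in the following form~\cite{T,GGT}. If the outer face of a polyhedral graph is drawn as a strictly convex polygon, and every other vertex is a strict convex combination of its neighbors, then the drawing is an embedding with strictly convex faces. The next lemma is a standard variant.

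\begin{lemma}
\label{lem:tutte}
Let $a$ be a vertex of a polyhedral graph $H$, and let $Z$ be the cycle of $H-a$ surrounding $a$. Put the neighbors of $a$ at the corners of a strictly convex polygon $\Pi$, and the other vertices of $Z$ in order along its sides. Give positive weights to the edges of $H-a$ not on $Z$, and put each vertex not on $Z$ at the weighted average of its neighbors.

Then the faces of $H$ not containing $a$ are strictly convex and tile $\Pi$. There is a convex function, affine on each face, whose gradient jumps across each edge by the weight times the perpendicular edge vector. Its epigraph, with $a$ at vertical infinity, realizes $H$ with vertex figure $\Pi$ at~$a$.
\end{lemma}

\begin{proof}
Faces of $H$ are induced nonseparating cycles. By the maximum principle, the line through a side of $\Pi$ therefore contains only the vertices assigned to that side, and each of them has a neighbor off the line. Project each $w\in Z$ from an interior point of $\Pi$ to a point $w^*$ on a large circle. Add the edges $ww^*$ and a cycle through the new points. The enlarged graph is polyhedral, and each $w\in Z$ is interior to the convex hull of its neighbors, so Tutte's theorem applies. The prescribed jumps sum to zero around each interior vertex, so they define a function, the Maxwell lifting~\cite{RG}. It is strictly convex across every interior edge.
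\end{proof}

\begin{lemma}
\label{lem:single}
A computable realization of a single piece with moderate quality can be approximated within $2^{-B}$ by a rational realization, in time polynomial in $n$ and~$B$.
\end{lemma}

\begin{proof}
A linear map of moderate condition number sends one vertex of the polar to vertical infinity and makes the polar an epigraph as in Lemma~\ref{lem:tutte}, with moderate weights. Round this map, the corners of $\Pi$, the ratios in which its sides are divided, the weights, and the affine function on one face. Then apply Lemma~\ref{lem:tutte} in exact arithmetic. The inverse of the equilibrium system has norm at most $n^2$ divided by the smallest weight, so the errors grow by at most a moderate factor.
\end{proof}

\subsection{Controlling a second vertex figure}

\begin{definition}
A convex polygon is \emph{$\delta$-fat} if it lies in the unit disk and every three corners span area at least $\delta$. It is \emph{round with gap $\gamma$} if its corners lie on the unit circle at mutual distances at least $\gamma$; it is then $\gamma^3/4$-fat. Two labeled polygons are \emph{equivalent} if the cones over them are linearly isomorphic.
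\end{definition}

\begin{lemma}
\label{lem:two}
Put $D=n^{2n}$. Let $a\ne b$ be vertices of a polyhedral graph $H$ with at most $n$ edges, and let $\Pi$ be a $\delta$-fat polygon with $\deg a$ corners. Then $H$ has a realization of quality at least $(\delta/D)^{O(1)}$ whose vertex figure at $a$ is equivalent to $\Pi$, and whose vertex figure at $b$ is equivalent to a round polygon $\Pi'$ with gap at least $(\delta/D)^{O(1)}$. If $\Pi$ is round with gap $\gamma$, then $\Pi'$ has gap at least $\gamma/(32D^3)$.
\end{lemma}

\begin{proof}
If $b$ is adjacent to $a$, we may assume that its corner lies on the unit circle. This is automatic for round $\Pi$, and otherwise costs a translation and a scaling by $\delta^{O(1)}$. Apply Lemma~\ref{lem:tutte} with unit weights and equally divided sides. Vertex $u$ is drawn at $p_u=\sum_jK_{uj}P_j$, where the $P_j$ are the corners and the $K_{uj}$ are convex coefficients with a common denominator at most~$D$.

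Consider the three rows of $K$ belonging to three vertices of a face, in counterclockwise order. We claim that all their $3\times3$ minors are nonnegative. For positive $\lambda_j$, write $\sum_jK_{uj}\lambda_j(P_j,1)=\xi_u(\tilde p_u,1)$. The points $\tilde p_u$ are in equilibrium for the weights $\xi_u\xi_v$, so the determinant of our three vectors is positive by Lemma~\ref{lem:tutte}. Letting all but three $\lambda_j$ tend to zero proves the claim. Each nonzero minor is at least $D^{-3}$. By the Cauchy--Binet formula, the triangle has area at least $D^{-3}\area(P_iP_jP_l)$ whenever columns $i,j,l$ are independent. In particular, its area is at least $\delta/D^3$.

\emph{The polygon $\Pi'$.} Put $c=p_b$. For each neighbor $u\ne a$ of $b$, let $Q_u$ be the point where the ray from $c$ through $p_u$ leaves the unit disk. The corners of $\Pi'$ are these points, together with $c$ if $b$ is adjacent to $a$. If $b\in Z$, the sides of $\Pi'$ containing $c$ contain sides of $\Pi$, and so are long enough. Every other side is $Q_uQ_v$ for three vertices $b,u,v$ of a face, and
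\[|Q_uQ_v|\ge\area(cQ_uQ_v)\ge\area(cp_up_v)\ge\delta/D^3.\]

Now let $\Pi$ be round. Consider the corners $P_j$ whose columns are nonzero in rows $b,u,v$, and let $R$ be their diameter. Two independent columns have corners at distance at least $R/2$: if a diametral pair has parallel columns, replace one of them by a column not parallel to it. Completing these to a basis gives an inscribed triangle with sides at least $R/2$, $R/4$, and $\gamma$. Hence $\area(cp_up_v)\ge R^2\gamma/(32D^3)$.

A point $P$ of the circle has distance $|PQ_u||PQ_v|/2$ from the line $Q_uQ_v$. Since $c$ is a convex combination of corners within distance $R$ of it,
\[
\area(cp_up_v)\le\frac{|cp_u|}{|cQ_u|}\,\frac{|cp_v|}{|cQ_v|}\,
\frac{(|cQ_u|+R)(|cQ_v|+R)}4\,|Q_uQ_v|\le R^2|Q_uQ_v|.
\]
The last step uses $|cp_u|\le\min(R,|cQ_u|)$ and the same bound for $v$. This proves the claim about the gap.

\emph{The realization.} Move the origin to $c$. The gauge function $x\mapsto\min\{t\ge0:x\in t\Pi'\}$ has as its epigraph the cone over $\Pi'$. Across each edge $bu$ not on $Z$, its gradient jumps by $\mu_up_u^\perp$ for some $\mu_u>0$. By the bounds above, $\mu_u$ and $1/\mu_u$ are at most $(D/\delta)^{O(1)}$. Call a positive vector $\mu$ \emph{admissible} if $b\in Z$ or $\sum\mu_up_u=0$. The vector just defined is admissible, and so is the all-ones vector~$\mathbf1$.

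For admissible $\mu$, put $m_{bu}=\mu_u$, and $m_{uv}=1$ on the other edges. Put $\zeta=1$ on $Z\cup\{b\}$, and solve $\deg(u)\zeta_u=\sum_vm_{uv}\zeta_v$ at the other vertices. Each $\zeta_u$ is a convex combination of $1$ and the entries of $\mu$, with coefficients independent of $\mu$. The points $p_u/\zeta_u$ are in equilibrium for the weights $m_{uv}\zeta_u\zeta_v$. Indeed, since $p_b=0$, the force at an interior vertex $u\ne b$ is
\[\zeta_u\sum_vm_{uv}p_v-p_u\sum_vm_{uv}\zeta_v=0,\]
and the force at $b$ is $\sum\mu_up_u$. The lifting has jump $\mu_up_u^\perp$ across $bu$. Near $b$ it therefore agrees with the gauge function up to an affine function, and its vertex figure there is equivalent to~$\Pi'$.

\emph{The quality.} For three vertices of a face, the determinant of the vectors $(p_u,\zeta_u)$ is affine in $\mu$, and positive for all admissible $\mu$. Write $\mu=t\mathbf1+(1-t)\mu'$ with $t=\frac12\min(1,\min\mu)$. Then $\mu'$ is admissible, so the determinant is at least $t$ times its value at $\mathbf1$. Thus all weights, edge lengths, and altitudes of such triangles lie between $\varepsilon$ and $1/\varepsilon$, where $\varepsilon=(\delta/D)^{O(1)}$.

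Consequently each vertex is at distance at least $\varepsilon^{O(1)}$ from every face and every side line not containing it. A segment to it from the centroid of such a face leaves the face at an angle at least $\varepsilon^{O(1)}$, across a gradient jump of at least $\varepsilon^2$. By convexity the lifted vertex is at least $\varepsilon^{O(1)}$ above the plane of the face. Making one face horizontal bounds all gradients by $n/\varepsilon^2$, and the bound on the quality follows.
\end{proof}

\begin{theorem}
\label{thm:real}
Every dissection has a computable realization in which all pieces have moderate quality.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:two} to the polars of the pieces, from the root down. Let $a$ correspond to the parent wall, and $b$ to the wall of a child with the largest subtree, the \emph{heavy} child; if there is no child, choose $b$ arbitrarily. At the root, let $a$ correspond to a non-wall face and use a round polygon with gap at least $1/n$. Pass $\Pi'$ to the heavy child. To each other child pass its vertex figure, normalized to be fat by Observation~\ref{obs:triples}.

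Suppose that a path of heavy children starts with a $2^{-\beta}$-fat polygon. After the first step, its gaps lose a factor of only $32D^3$ per step. Hence all qualities on the path, and the fatness of all polygons passed to other children, are at least $2^{-O(\beta+n^2\log n)}$. A path from the root enters at most $\log_2n$ non-heavy children, so $\beta$ remains polynomial.

The two copies of each wall are equivalent. By Observation~\ref{obs:triples}, they are identified by a linear map of moderate condition number, which we choose to put the two pieces on opposite sides. Composing at most $n$ such maps brings all pieces into common coordinates. The construction uses polynomially many arithmetic operations and square roots, with moderate divisors and radicands and with all values bounded by a moderate number. It is therefore computable.
\end{proof}

\section{General position}
\label{sec:general}

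\subsection{Contact graphs}

\begin{definition}
Designate $r$ faces of a piece as walls. Let $W$ be a set of vertices of these walls, and let $I$ be a set of nodes of the piece that are neither walls nor vertices of walls. Assign each vertex of $W$ to one wall containing it. A face in $I$ has a \emph{single} or \emph{double contact} with a wall if one or two of its vertices are assigned to that wall. There cannot be more, and a double contact consists of the ends of a common edge.

The \emph{contact graph} $\Gamma$ has the nodes of $I$ and the walls as its vertices. Its edges are the adjacencies within $I$, together with one edge for each contact.
\end{definition}

The contact graph is simple and bipartite, with the faces in $I$ on one side. It inherits a plane embedding as a minor of the vertex--face incidence graph. We call the faces of this embedding \emph{regions}.

\begin{lemma}
\label{lem:euler}
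Suppose that $|I|+r\ge3$. Count degrees in $I\cup W$, let $t$ be the number of single contacts, and put $\sigma=4(|I|+r)-8-2|E(\Gamma)|$. Then $\sigma\ge0$ and
\[\sum_{x\in I}(\deg x-4)+t+\sigma=4(r-2).\]
The regions of length greater than four have total length at most $5\sigma$.
\end{lemma}

\begin{proof}
The degrees sum to $2|E(\Gamma)|-t$, which gives the identity. If $\Gamma$ has at least two edges, each region has length at least four, and by Euler's formula the excesses over four sum to at most $\sigma$. With fewer edges the remaining claims are immediate.
\end{proof}

When $\Gamma$ has at least three edges, each region of length four is bounded by a $4$-cycle.

\subsection{Foci and witnesses}

\begin{definition}
Let a wall $F$ and another face $g$ of a piece share an edge $e$, and let $w_1,w_2$ be two vertices of $g$ not on $e$. Their \emph{focus} is the point where the line $w_1w_2$ meets the line of $e$. A \emph{witness} is a face $g^*\ne g$ of the piece that contains $w_1,w_2$ and shares an edge $e^*$ with $F$. If there is a witness, the focus is always the intersection of the lines of $e$ and~$e^*$.
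\end{definition}

\begin{lemma}
\label{lem:extend}
In a realization of moderate quality, perturb the placement of a wall $F$ and its vertices by $\eta$, where $\eta$ is below a suitable moderate threshold. The perturbation extends to all pieces on a given side of $F$, moving each node by at most a moderate multiple of $\eta$. The same holds if we also prescribe the placement of nodes $g,w_1,w_2$ as above that have no witness.
\end{lemma}

\begin{proof}
It suffices to treat the piece at $F$, since the first statement can then be applied to the further pieces in turn. Repeatedly remove an unprescribed node with at most three remaining neighbors. If all unprescribed nodes can be removed, we place them in reverse order, each orthogonal to its earlier neighbors. Observation~\ref{obs:triples} bounds the movement.

Suppose instead that a nonempty set $U$ of them remains. For the first statement, Lemma~\ref{lem:euler} with $r=1$ and $I=U$ gives $\sum_I(4-\deg x)\ge4$, a contradiction. For the second, let $I$ consist of $U$, $g$, and those $w_i$ that have a neighbor in $U$. If there are $j$ of these, then $g$ contributes at most $2-j$ to the sum, and each $w_i$ at most two. So $j=2$, $\deg g=4$, $\deg w_1=2$, and $t=\sigma=0$. In $\Gamma$, the neighbors of $g$ are $F,w_1,w_2$, and $w_1$ has just one other neighbor $g^*$. The two regions at the edge $gw_1$ are then $gw_1g^*w_2$ and $gw_1g^*F$. Since $t=0$, the face $g^*$ is a witness.
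\end{proof}

\begin{theorem}
\label{thm:general}
Every dissection has a computable realization of moderate quality with the following properties.
\begin{enumerate}
\item Two foci on the same edge of a wall, one from each of its two pieces, are at moderate distance unless both have witnesses with the same edge~$e^*$.
\item For any six distinct edges $e_i,e_i^*$ $(i=1,2,3)$ of a wall, the three points $q_i$ where the lines of $e_i$ and $e_i^*$ meet have a determinant of moderate absolute value.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from Theorem~\ref{thm:real}. Foci whose witnesses have different edges are separated by Observation~\ref{obs:triples}. If a focus has no witness, move $w_2$ within the plane of $g$, across the line $w_1w_2$, keeping $w_1$ and the other side of the wall fixed. This moves that focus and not the other. For the second property, move the line of $e_1$ so that $q_1$ slides along the line of $e_1^*$. By Observation~\ref{obs:triples}, $q_2$ is at moderate distance from this line and from $q_3$. So the determinant either is moderate already or changes at a moderate rate.

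By Lemma~\ref{lem:extend} there is thus a moderate $L$ such that, for any $\eta<1/L$, any one of these quantities can be made at least $\eta/L$ by a perturbation of size at most $\eta$. We may take $L$ large enough that all the quantities are $L$-Lipschitz. There are polynomially many of them. Treat them in turn, using $\eta=(4L^2)^{-j}$ for the $j$th. The later perturbations destroy at most half of each separation obtained earlier.
\end{proof}

We fix such a realization and call it the \emph{reference}.

\section{Dismantling}
\label{sec:dismantling}

This section is purely combinatorial. We delete nodes from the dissection by moves that will later be reversed geometrically.

\subsection{Definitions}

\begin{definition}
A \emph{state} consists of a subtree of pieces containing the root, and a set $S$ of their nodes that includes all walls between them. Initially everything is present. From now on, a wall whose child piece has been removed counts as an ordinary face. Nodes, neighbors, and degrees refer to $S$, except that witnesses refer to the original dissection.

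The \emph{inner} nodes are the faces that are not walls and the vertices on no wall. An inner node is \emph{low} if its degree is at most three, and \emph{plain} if its degree is at most four. A \emph{target} is a plain node with a neighbor that is not plain. A \emph{slit} is an induced path of plain nodes, possibly a single node, whose only low node is its first and whose only target is its last.
\end{definition}

\begin{definition}
An edge of a wall $F$ lies on one other face in each of the two pieces at $F$; it \emph{carries} those that belong to $S$. A vertex of $F$ is \emph{tame} if it is on no other wall and all its neighbors except $F$ are carried by the two edges of $F$ at it.

Consider an edge of $F$ whose ends are present and tame, and that carries one or two faces, each of degree four. The two further vertices of each such face define a focus. The edge is \emph{closed} if it carries two faces and both have witnesses with the same edge $e^*$. Otherwise it is \emph{open}.

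A \emph{column} is a maximal sequence $g_0,e_1,g_1,\dots,e_l,g_l$ of distinct faces and closed edges, with $l\ge1$, in which $e_i$ carries $g_{i-1}$ and $g_i$. The faces $g_1,\dots,g_{l-1}$ are its \emph{through faces}. A column follows a path in the tree, and distinct columns share no face.
\end{definition}

\begin{definition}
A \emph{tube} consists of a wall $F$, vertices $w_0,\dots,w_3$, and six inner faces $g_i,g_i^*$ $(i=1,2,3)$, all in one piece. The neighbors of each of $g_i,g_i^*$ are $w_{i-1}$, $w_i$, and the two ends of an edge of $F$. The vertices $w_1,w_2$ are inner and have degree four.
\end{definition}

Long chains of pieces may offer no useful move at all. The next definition identifies these chains, so that we can leave them alone until they can be removed in one step.

\begin{definition}
A vertex of a wall $F$ is \emph{covered} if it is on no other wall and all its neighbors except $F$ are carried by closed edges at it. A wall is \emph{slack} if it has at most four vertices or at most two uncovered vertices. A piece is \emph{quiet} if it has exactly two walls, no low node, and no tube. It is \emph{dormant} if it is quiet, it is not the root, and both its walls are slack.
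\end{definition}

There are five kinds of \emph{move}.
\begin{itemize}
\item A \emph{slit move} deletes the nodes of a slit in order. Each is low when its turn comes.
\item A \emph{vertex move} deletes a tame vertex whose two wall edges each carry at most one face.
\item An \emph{edge move} deletes the faces carried by an open edge.
\item A \emph{tube move} deletes the six faces of a tube and the vertices $w_1,w_2$.
\item A \emph{pruning move} takes a non-root leaf with no inner nodes and removes it, together with the maximal chain of dormant pieces above it. Nodes belonging to no remaining piece are deleted.
\end{itemize}
Vertices of remaining walls are deleted only by vertex moves. Hence a vertex on two walls is always present, and so are both ends of an edge that carries two faces.

A vertex, edge, or tube move \emph{changes} the nodes that it deletes; an edge move also changes the ends of its edge. Two of these moves \emph{conflict} if they change equal or adjacent nodes. Changed nodes have degree at most five, so each move conflicts with $O(1)$ others. Two slits conflict if they meet or are adjacent. Pruning moves do not conflict.

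\begin{definition}
A \emph{round} performs a set of nonconflicting moves of one kind, none of them a vertex or edge move on a slack wall. It then \emph{cleans up} as follows.
\begin{enumerate}
\item Consider the columns, as they stood at the start of the round, in which an end face has become low or has been deleted other than by pruning. Delete their low end faces, and then all their through faces. Delete their remaining end faces by edge moves, in $O(1)$ nonconflicting batches.
\item Delete all wall vertices of degree one, by vertex moves.
\item Discard every connected component of $S$ that consists of plain nodes.
\end{enumerate}
A state in which the last two steps would do nothing is \emph{clean}. The initial state is clean if it has a wall.
\end{definition}

\begin{definition}
The \emph{potential} $\Psi$ is the sum, over all pieces $X$ that are not dormant, of four terms:
\begin{enumerate}
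\item the constant $3$;
\item the sum of $\max(\deg_Xx-4,0)$ over the nodes $x$ of $X$ other than walls, where $\deg_X$ counts neighbors in~$X$;
\item the number of pairs consisting of a wall of $X$ and an uncovered vertex of it;
\item the number of inner faces of $X$ that have a wall vertex and are not through faces.
\end{enumerate}
Initially $\Psi=O(n)$.
\end{definition}

\subsection{Finding many moves}

\begin{lemma}
\label{lem:bad}
Let $X$ be a piece with $r\ge1$ walls, in which a largest family of disjoint slits has size $s$. One can declare $O(s+r)$ inner nodes of $X$, of total degree $O(s+r)$, to be \emph{bad}, so that the following hold.
\begin{enumerate}
\item Every inner node of degree greater than four is bad. If $X$ is quiet, no node is bad.
\item Let $g$ be an inner face that is not bad, adjacent to a vertex $v$ of a wall $F$. Then $g$ has degree four, $v$ is on no other wall of $X$, and $g$ is carried by an edge of $F$ at $v$ with both ends present.
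\item If a face that is not bad is carried by a closed edge, then its witness is a wall or it belongs to a tube.
\end{enumerate}
\end{lemma}

\begin{proof}
Every path of plain nodes from a low node to a target contains the nodes of a slit. By Menger's theorem, some set $C$ of $s$ plain nodes meets all such paths. Let $I$ consist of the inner nodes that cannot be reached from a low node by a plain path avoiding $C$. Then $I$ contains $C$, all targets, and all inner nodes that are not plain. Each node of $I\setminus C$ has degree at least four, and all its inner neighbors lie in~$I$.

Form the contact graph of $I$ and the present wall vertices. If $|I|+r<3$, then $I=C$ and we declare all of $I$ bad. Otherwise Lemma~\ref{lem:euler} gives
\[\sum_{x\in I}\max(\deg x-4,0)+t+\sigma\le4s+4(r-2).\]
Call a node of $I$ a \emph{flaw} if it lies in $C$, has degree greater than four, has a single contact, lies on a region of length greater than four, or is adjacent to a vertex on two or more walls of $X$. By planarity there are $O(r)$ vertices on two or more walls, with $O(r)$ incidences to walls, and each belongs to at most two double contacts. So the number and total degree of the flaws are $O(s+r)$. Declare bad all nodes within distance two of a flaw in $I$. The same bounds hold for these, because the other nodes of $I$ have degree four. Property~2 is immediate.

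If $X$ is quiet, the right side of the inequality is zero, for every assignment of vertices to walls. No inner face is then adjacent to a vertex on both walls, since one of the two assignments of that vertex would give it a single contact. So there are no flaws, proving property~1.

For property~3, let $g$ be carried by a closed edge of $F$, with further vertices $w_1,w_2$ and a witness $g^*$ that is not a wall. If $w_1$ or $w_2$ were assigned to a wall, the contact would be double and that wall would be $g^*$. So both are inner, and $g$ has neighbors $F,w_1,w_2$ in $\Gamma$. All regions used below are $4$-cycles, since $g$ is not bad. The region through $w_1gw_2$ must have $g^*$ as its fourth node. An arc across their common edge shows that $g^*$ and $F$ lie on a common region. They are on opposite sides of the bipartition, so they are adjacent in $\Gamma$. Thus $g^*$ also has neighbors $F,w_1,w_2$.

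Let the neighbors of $w_1$ be $g,x,y,g^*$ in cyclic order. Two of its regions are $Fgw_1x$ and $Fg^*w_1y$. Hence each of $x,y$ has a double contact with $F$, the neighbor $w_1$, and one further neighbor, which is inner. The region through $xw_1y$ shows that this further neighbor is the same vertex $w_0$ for both. Repeating the argument at $w_2$ completes a tube.
\end{proof}

\begin{lemma}
\label{lem:supply}
In a clean state with at least one wall, one can find in polynomial time a set of $\Omega(\Psi)$ moves that may be performed in one round.
\end{lemma}

\begin{proof}
List a largest family of disjoint slits in each piece, all tube and pruning moves, and all vertex and edge moves on walls that are not slack. Let $m$ be the length of the list. We show that $\Psi=O(m)$.

A piece with a low node has a slit, because the state is clean. A leaf with an inner node has a low node, by Lemma~\ref{lem:euler}. Thus every non-root leaf contributes to the list, and so does every two-wall piece that is not quiet. In a tree, the degrees greater than two sum to at most three times the number of leaves. So the pieces that are not quiet have $O(m)$ walls in total. By Lemma~\ref{lem:bad}, the number and total degree of all bad nodes are $O(m)$.

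We claim that a wall $F$ between two quiet pieces is slack if it admits no vertex or edge move. Call a vertex of $F$ \emph{private} if it is on no other wall. By Lemma~\ref{lem:bad}, private vertices are tame. Each of the two neighboring walls shares at most two vertices with $F$, so we may assume that a private vertex exists. Since it admits no vertex move, one of its edges carries two faces. Both ends of this edge are private by property~2, and the edge is closed because it admits no edge move. By property~3, its witnesses are the two neighboring walls, which therefore meet $F$ in the same edge $e^*$. The ends of $e^*$ are the only vertices of $F$ that are not private, and they are adjacent to no inner face of either piece. Every edge of $F$ that carries an inner face thus has two private ends, and so is closed. All private vertices are covered, proving the claim.

It follows that $O(m)$ walls are not slack, and that the pieces that are not dormant have $O(m)$ walls in total. This bounds the first term of $\Psi$. For the second term, the inner nodes that contribute are bad, while the neighbors in $X$ of a wall vertex are walls, bad faces, and at most two others. So this term is $O(m)$ too.

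For the third term, a slack wall contributes at most four. On the other walls, call a vertex \emph{irregular} if it is on a second wall or is adjacent to a bad face. There are $O(m)$ pairs of such a wall and an irregular vertex. Suppose that neither an uncovered vertex nor any present vertex next to it along the wall is irregular. Then by property~2 it is an end of an open edge. Hence the third term is $O(m)$.

Finally, let $g$ be counted by the fourth term and not be bad. If it is carried by an edge that is not closed, charge it to an end of that edge, which is uncovered. Otherwise $g$ is carried by exactly one edge, which is closed. Its witness is not a wall, since that wall would have a second edge carrying $g$. So $g$ belongs to a tube. This proves $\Psi=O(m)$.

Take the most numerous kind of move in the list. The conflict graph of disjoint slits is planar, as one sees by contracting them within each piece. The other conflict graphs have bounded degree. In each case a greedy choice retains a constant fraction of the moves.
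\end{proof}

\subsection{Progress}

\begin{lemma}
\label{lem:small}
In a clean state, every wall of a dormant piece removed by a pruning move has at most four vertices. The highest wall involved in a pruning move has at most one closed edge.
\end{lemma}

\begin{proof}
The wall of the leaf has no closed edge and, since the state is clean, no covered vertex. If it is slack it therefore has at most four vertices. Now let a dormant piece have lower wall $F'$, with at most four vertices, and upper wall $F$. By Lemma~\ref{lem:bad}, a closed edge of $F$ carries a face of this piece whose witness is $F'$. In that case $F$ and $F'$ share two vertices, which are present, and the face contains two other vertices of $F'$. Only one face can do so. Thus $F$ has at most one closed edge and at most two covered vertices. Being slack, it has at most four vertices.
\end{proof}

\begin{lemma}
\label{lem:progress}
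A round of $k$ moves from a clean state decreases $\Psi$ by at least $k/5$.
\end{lemma}

\begin{proof}
A tame vertex stays tame until it is deleted or its wall is pruned away. Apart from pruning, the moves that open a round can damage a column only at an end face, and the cleanup then deletes the whole column. Hence, on the remaining walls, covered vertices stay covered until they are deleted, and slack walls stay slack. A dormant piece that is not removed loses only wall vertices of degree one and faces carried by closed edges. By Lemma~\ref{lem:bad} these faces have no inner neighbors, so the piece stays dormant.

Thus $\Psi$ can increase only when pruning turns a wall $F$ into an inner face. If $F$ has $j$ vertices, the second term grows by $\max(j-4,0)$. By Lemma~\ref{lem:small}, the third falls by at least $\max(j-2,0)$. The fourth grows by at most two, for $F$ itself and one former through face. The removed leaf contributed at least three, so each pruning move gains at least one.

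A vertex move deletes an uncovered vertex. An edge or tube move deletes a face counted by the fourth term. The last node of a slit either is such a face or is adjacent to an inner node of degree $d\ge5$. If that node loses $j$ neighbors, the second term falls by $\min(j,d-4)\ge j/5$. All of this takes place in pieces that are not dormant.
\end{proof}

Combining Lemmas~\ref{lem:supply} and~\ref{lem:progress} gives the result of this section.

\begin{theorem}
\label{thm:rounds}
Suppose that each round performs at least half of the moves supplied by Lemma~\ref{lem:supply}. Then each round performs $\Theta(\Psi)$ moves, and after $O(\log n)$ rounds only the root piece remains.
\end{theorem}

\section{Integer realizations}
\label{sec:realization}

\subsection{Reversing the moves}

\begin{definition}
A \emph{rule} for a deletion step converts every placement of the smaller state sufficiently close to the reference into a placement of the larger state. It may recompute some existing vectors. We require the following.
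\begin{itemize}
\item Each computed vector is given by polynomials of bounded degree, homogeneous in each of $O(1)$ old vectors.
\item For a precision parameter $B$, the coefficients are integers computable in time polynomial in $n$ and $B$, and all incidences hold exactly.
\item If the old placement is within $\eta$ of the reference, after scaling to unit vectors, then the new one is within a moderate multiple of $\eta+2^{-B}$. The multiple does not depend on~$B$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:rules}
The following steps have rules: deleting a low node; a vertex, edge, tube, or pruning move; deleting simultaneously all through faces in a cleanup; and discarding a component. The rule for a low node is linear in each of its neighbors and uses no other node.
\end{lemma}

\begin{proof}
Most of the rules are composed of joins and intersections of points, lines, and planes. When these leave some freedom, we remove it by auxiliary points or planes, chosen transversally in the reference and rounded to $B$ bits. Rounding them does not affect the required incidences. By Observation~\ref{obs:triples} and Theorem~\ref{thm:general}, each join, intersection, and linear system below is moderately conditioned at the reference. This gives the error bound.

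\emph{Low nodes and vertex moves.} The deleted node has at most three neighbors, and they are independent. For a vertex move they are the wall and planes through different edges of it. Complete them to three vectors by auxiliary ones, and take their cross product.

\emph{Edge moves.} In a placement, define the \emph{line} of an edge of a wall $F$ to be the intersection of $F$ with a face carried by the edge, or with an auxiliary plane if there is none. Two carried faces give the same line, because both ends of the edge are then present. A tame vertex satisfies all its incidences if it is put at the intersection of the lines of its two edges.

To reverse a move at $e$, compute the focus of each deleted face by intersecting the line through its two further vertices with $F$. Take the new line of $e$ through the two foci, which are distinct because $e$ is open. If there is one focus, use it and an auxiliary point of $F$ near the middle of $e$. Each deleted face is the join of this line with one of its further vertices, and then contains the other. Finally, recompute the ends of~$e$.

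\emph{Tube moves.} Let $q_i$ be the intersection of the lines through the two edges of $F$ that carry $g_i$ and $g_i^*$; the ends of these edges are already placed. Scale $w_0$ and $w_3$ to have the same inner product with $F$. By Theorem~\ref{thm:general} we can solve
\[w_3-w_0=t_1q_1+t_2q_2+t_3q_3.\]
Put $w_1=w_0+t_1q_1$ and $w_2=w_1+t_2q_2$. Each of $g_i,g_i^*$ is the join of its wall edge with $w_{i-1}$. It contains $q_i$, and hence~$w_i$.

\emph{Through faces.} Consider a column with $l\ge2$ whose end face $g_0$ has been deleted, and let $F_i$ be the wall of $e_i$. The witness of $g_i$ at $e_i$ is $F_{i+1}$, and its witness at $e_{i+1}$ is $F_i$. So all the closed edges of the column have the same edge $e^*$, which lies on every $F_i$. Its ends are present, and are not tame. Let $q$ be the point where the line through them meets the line of $e_l$. For $i<l$, choose the line of $e_i$ through $q$ and an auxiliary point of $F_i$. Consecutive lines meet at $q$, so they span planes $g_1,\dots,g_{l-1}$. After choosing these lines in all columns, recompute the ends of all the edges $e_i$. Each new vector depends on $O(1)$ old ones, regardless of the length or number of the columns.

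\emph{Discarded components.} Such a component lies in one piece and has no other neighbors. Take its vectors from the rational realization of that piece given by Lemma~\ref{lem:single}.

\emph{Pruning moves.} Let $X_1,\dots,X_j$ be the removed dormant pieces, from the top down, and let $R_i$ be the rational realization of $X_i$ from Lemma~\ref{lem:single}. By Lemma~\ref{lem:small}, their walls have at most four vertices in $S$. Two nearby placements of a plane and four points in general position on it are related by a projective map near the identity, given by formulas of bounded degree. If there are fewer than four points, we add auxiliary ones. Let $A_1$ take the upper wall of $R_1$ and its present vertices to their given positions. For $i>1$, let $A_i$ take those of $R_i$ to their positions in $R_{i-1}$. Place the deleted nodes of $X_i$ according to $A_1A_2\cdots A_iR_i$. Only $A_1$ depends on the given placement. The other factors are constants of polynomial total length.
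\end{proof}

\subsection{Bit lengths}

Take $B$ to be polynomial in $n$. Place the nodes of the final state by Lemma~\ref{lem:single}, clear denominators, and apply the rules in reverse order. We must bound the length of the resulting integers.

Give each node of the initial state weight one. Whenever a step deletes a node $x$, or its rule recomputes $x$, add $d$ times the weight of $x$ to each node in which the formula for $x$ has degree $d$. A recomputed node also keeps its own weight.

\begin{lemma}
\label{lem:weights}
The rounds can be chosen in polynomial time so that all weights are $n^{O(1)}$.
\end{lemma}

\begin{proof}
A slit passes weight to arbitrarily many neighbors, so the total weight may grow by more than a constant factor in one round. We therefore split each weight into an \emph{ordinary part} and a \emph{deposit}, allowing deposits only on low nodes. Let $A$ be the sum of the ordinary parts and $M$ the largest deposit. Initially $A=O(n)$ and $M=0$. We show that each round multiplies $A+\Psi M$ by at most a constant. The lemma then follows from Theorem~\ref{thm:rounds}.

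Suppose that Lemma~\ref{lem:supply} supplies $k=\Theta(\Psi)$ slits. Perform only those on which the ordinary parts sum to at most $2A/k$; these are at least half. Only the first node of a slit can have a deposit, so each chosen slit has total weight at most $W=M+2A/k$. The slits are induced and mutually nonadjacent, and their rules are multilinear. Hence each of their nodes passes at most $W$ to each remaining neighbor.

A plain node outside the slits receives at most $4W$. If it receives anything it becomes low, and we add the amount to its deposit. Other nodes receive weight only from the last nodes of the slits, at most $3kW$ in all, and we add it to their ordinary parts. The increase in $A+\Psi M$ is $O(\Psi W)=O(A+\Psi M)$.

All other weight is passed to ordinary parts. A round of any other kind, and each cleanup, consists of $O(1)$ batches in which no computed vector depends on another vector computed in that batch. Each batch passes on at most a constant multiple of the weight of the nodes it computes. Discarded components pass on nothing. The only other computed nodes that can have deposits are low end faces of columns. There are at most $\Psi$ of these, since they were counted by its fourth term at the start of the round. So each batch adds $O(A+\Psi M)$ to~$A$.
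\end{proof}

\begin{lemma}
\label{lem:bits}
All vectors computed by the rules have polynomial bit length.
\end{lemma}

\begin{proof}
Let $h(x)$ be the bit length of the largest coordinate of $x$. A formula of degree $d_y$ in each vector $y$ gives $h(x)\le\sum_yd_yh(y)+n^{O(1)}$. Consider the sum of $h$ over a state, weighted by the weights in that state. By the definition of the weights and Lemma~\ref{lem:weights}, reversing one step increases this sum by at most $n^{O(1)}$. The sum is polynomial in the final state, and there are $O(n)$ steps. Since all weights are at least one, the result follows.
\end{proof}

\subsection{The algorithm}

Given a graph, we proceed as follows.
\begin{itemize}
\item Use Theorem~\ref{thm:E} to find a dissection, or to reject the graph.
\item Dismantle the dissection, choosing the rounds as in Lemma~\ref{lem:weights}.
\item Approximate the reference of Theorem~\ref{thm:general}, and compute the rules for a sufficiently large polynomial precision~$B$.
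\item Place the final state by Lemma~\ref{lem:single}, and apply the rules in reverse order in exact integer arithmetic.
\item Convert the result to a $4$-polytope by Lemma~\ref{lem:lift}.
\end{itemize}

\begin{theorem}
\label{thm:main}
Every $4$-treetope is combinatorially equivalent to one whose vertices have integer coordinates of bit length polynomial in the number of vertices. Given a graph, a deterministic algorithm using polynomially many bit operations either constructs such a $4$-treetope with that graph or reports that none exists.
\end{theorem}

\begin{proof}
There are $O(n)$ rules, and each multiplies the error by at most a moderate factor that does not depend on $B$. The total error is therefore at most $2^{n^{O(1)}-B}$. For a sufficiently large polynomial $B$, every intermediate placement is close enough to the reference for the next rule to apply, and the final error is much smaller than the quality of the reference. The resulting placement satisfies all incidences exactly and all the required strict inequalities, so it realizes the dissection. By Lemma~\ref{lem:bits} it is computed in polynomial time. Lemma~\ref{lem:lift} then gives an integer $4$-treetope with the given graph.

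For the first statement, apply the construction to a dissection obtained from the graph and base of the given treetope. These determine its face lattice by Theorem~\ref{thm:E}.
\end{proof}

\section{Conclusions}

We have shown that $4$-treetopes, like $3$-polytopes, can be realized from their graphs with integer coordinates in polynomial time. Our bound on the bit length is a polynomial of large degree, because constant factors accumulate over logarithmically many levels in both Theorem~\ref{thm:real} and Lemma~\ref{lem:weights}. We have not tried to optimize it. For $3$-polytopes, a linear number of bits per coordinate is known to suffice~\cite{RRS}. Does the same bound hold for $4$-treetopes?

\end{document}
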